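\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Ca}{\mathfrak{C}}

\begin{document}

\title[Metric estimates for higher-dimensional Thompson's groups]{A short proof of the metric estimates for higher-dimensional Thompson's groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Burillo and Cleary showed that an element of Brin's group $nV$ whose smallest
tree-pair diagram has $N$ carets has word length between $\log N$ and
$N\log N$, up to constants, that both bounds are optimal, and that the upper
one is generic. We give a short, self-contained proof. A tree is converted into
a balanced one at a cost of three moves per caret, and each move has
logarithmic length. No normal form is needed, and neither is any estimate for
Thompson's groups $F$ or $V$.
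\end{abstract}

\maketitle

\section*{Introduction}

The groups $nV$ of Brin \cite{brin} act on the $n$-dimensional cube in the way
that Thompson's group $V$ acts on the interval. Their elements are described by
pairs of binary trees with $n$ types of carets. Burillo and Cleary \cite{bc}
compared the number $N$ of carets in a smallest such description with word
length, obtaining the optimal bounds $\log N$ and $N\log N$.

The upper bound is the substantial part of their theorem. They factor an
element into two positive parts and a permutation, put the positive parts in a
semi-normal form over three infinite families of generators, and rewrite these
words in a finite generating set so that the conjugating factors cancel. The
permutation is an element of $V$, and the $N\log N$ bound needed for it is a
theorem of Birget \cite[Theorem 3.8]{birget}. Birget's proof has two parts of
its own: the trees are balanced by elements of $F$, for which a linear estimate
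is needed, and a permutation of the leaves of a balanced tree is written with
transpositions of logarithmic length. Bishop, Bodart, Issini and Perego
\cite{bbip} have given another proof for $V$, with a finer bound that depends
on the permutation.

Our observation is that the transpositions can deal with the trees as well as
with the permutation. To add a caret, we swap the relevant leaf into a fixed
position, cut it there with one generator, and swap the two halves back into a
balanced tree. This step replaces the positive words, their semi-normal form,
the cancellation argument and the estimate for $F$. It works in all dimensions
at once, and it proves finite generation and Birget's upper bound along the way.

The use of a balanced tree, and of transpositions with one fixed leaf, is due
to Birget. We number the vertices as in the heaps of Williams \cite{williams}.
Swaps, their conjugation relations and baker's maps are familiar tools in these
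groups; see Brin \cite{baker}, Bleak and Quick \cite{bq} and Quick
\cite{quick}. For the lower bound and for optimality we use the ideas and
examples of \cite{bc}, with the counting argument that goes back to
\cite{birget}. We prove everything that we use.

\section{Background on higher-dimensional Thompson's groups}

We describe points of the cube by binary digits, so we work on $X=\Ca^n$, where
$\Ca=\{0,1\}^{\mathbb N}$. A \emph{brick} is a set
$u_1\Ca\times\dots\times u_n\Ca$, where the $u_i$ are finite binary words. Its
two \emph{$i$-halves} are obtained by replacing $u_i$ with $u_i0$ and with
$u_i1$. The \emph{canonical map} from one brick onto another replaces prefixes:
$$
(u_1\xi_1,\dots,u_n\xi_n)\longmapsto(v_1\xi_1,\dots,v_n\xi_n).
$$
Composites and inverses of canonical maps are canonical, and a canonical map
sends $i$-halves canonically onto $i$-halves.

A \emph{pattern with $k$ carets} is a partition of $X$ into $k+1$ bricks
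obtained from $\{X\}$ by $k$ successive halvings, each of one brick in one
direction. A tree with $k$ carets of $n$ types is a record of such halvings.
For patterns $P$ and $Q$, we write
$$
x\colon P\to Q
$$
if $x$ is a bijection of $X$ that sends each brick of $P$ canonically onto a
brick of $Q$. This is a \emph{tree-pair diagram} for $x$. The group $nV$
consists of all bijections that have such a diagram, and $N(x)$ is the least
number of carets of $P$ in a diagram for $x$. In a product $yx$, the map $x$ is
applied first.

\section{Families of generators}\label{generators}

Let $S$ be the finite set of elements $x\in nV$ with $N(x)\le3$. It is closed
under inversion. We write $|x|$ for the least length of a product of elements
of $S$ equal to $x$; we will see that such a product always exists.

For a word $w$, let $[w]$ be the strip $w\Ca\times\Ca^{n-1}$. For an integer
$m\ge0$, put $E_m=[w]$, where $w$ is the binary expansion of $m$. Thus $E_0$
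and $E_1$ are the $1$-halves of $X$, and for $m\ge1$ the $1$-halves of $E_m$
are $E_{2m}$ and $E_{2m+1}$. It follows that
$$
R_k=\{E_0,\,E_k,E_{k+1},\dots,E_{2k-1}\}\qquad(k\ge1)
$$
is a pattern with $k$ carets, since $R_{k+1}$ comes from $R_k$ by halving $E_k$.

We use the following elements. All the maps between bricks are canonical.
\begin{enumerate}
\item The baker's map $c_i\in S$ sends the $i$-halves of $X$, in order, onto
the $1$-halves of $X$.
\item The element $b_i\in S$ sends the $i$-halves of $E_0$, in order, onto the
$1$-halves of $E_0$, and is the identity on $E_1$.
\item For $m\ge1$, the transposition $t_m$ swaps $E_0$ with $E_m$ and is the
identity elsewhere. We put $t_0=1$.
\end{enumerate}

\begin{lem}\label{swap}
For $m\ge1$ we have $|t_m|\le2\log_2m+1$.
\end{lem}

\begin{proof}
The elements $t_1,t_2,t_3$ lie in $S$. If $m\ge4$, write its binary expansion
as $1\alpha\beta v$, where $\alpha$ and $\beta$ are digits. Let $m'$ have the
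expansion $1\bar\alpha v$, where $\bar\alpha=1-\alpha$. The swap $s$ of
$[1\alpha\beta]$ with $[1\bar\alpha]$ has a diagram with three carets, so
$s\in S$. It is the identity on $E_0$ and sends $E_{m'}$ canonically onto
$E_m$. Hence $t_m=s\,t_{m'}s^{-1}$. Since $m'$ has one digit fewer than $m$,
induction gives $|t_m|\le2\ell-1$, where $\ell\le\log_2m+1$ is the number of
digits of $m$.
\end{proof}

\begin{thm}\label{factor}
An element $x\colon P\to Q$, where $P$ and $Q$ have $k\ge1$ carets, is a
product of at most $9k$ factors $c_i^{\pm1}$, $b_i^{\pm1}$ and $t_m$, with
$m<2k$.
\end{thm}

\begin{proof}
We first show, by induction on $k$, that for every pattern $P$ with $k$ carets
there is a product $y\colon P\to R_k$ of at most $3k$ such factors. For $k=1$,
take the appropriate $c_i$. Now suppose that $y\colon P\to R_k$, and that $P'$
comes from $P$ by halving a brick $A$ in direction $i$. If $y(A)=E_m$, then
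$$
t_k\,b_i\,t_m\,y\colon P'\to R_{k+1}.
$$
Indeed, $t_my\colon P\to R_k$ sends $A$ onto $E_0$. Next, $b_i$ turns the
$i$-halves of $E_0$ into its $1$-halves and fixes the other bricks of $R_k$.
Finally, $t_k$ sends these two halves onto $E_{2k}$ and $E_{2k+1}$, sends $E_k$
onto $E_0$, and fixes the rest. This completes the induction.

Choose such products $y\colon P\to R_k$ and $z\colon Q\to R_k$. Then
$\sigma=zxy^{-1}$ permutes the $k+1$ bricks of $R_k$ canonically, so it is a
product of at most $k$ transpositions of these bricks. Each of them has the
form $t_p$ or $t_pt_qt_p$, with $p,q<2k$. So $x=z^{-1}\sigma y$ is a product of
at most $3k+3k+3k$ factors.
\end{proof}

In particular, $S$ generates $nV$.

\section{Metric properties}

\begin{defn}
For functions $f$ and $g$ on $nV\setminus\{1\}$, we write $f\prec g$ if
$f\le Cg+C$ for some constant $C>0$.
\end{defn}

Changing the finite generating set changes word length by at most a constant
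factor. So the first display below, once proved for $S$, holds for every finite
generating set, including the standard one used in \cite{bc}.

\begin{thm}[Burillo and Cleary \cite{bc}]\label{main}
In $nV$, for $n\ge2$, we have
$$
\log N(x)\prec|x|\prec N(x)\log N(x),
$$
and neither bound can be improved. For the generating set $S$ and $x\ne1$,
$$
\tfrac12\log_2\bigl(N(x)+1\bigr)\le|x|\le9N(x)\bigl(2\log_2N(x)+3\bigr).
$$
\end{thm}

\begin{proof}
Apply Theorem \ref{factor} with $k=N(x)$. By Lemma \ref{swap}, each factor has
length at most $2\log_2k+3$. This is the upper bound.

For the lower bound, let $x\colon P\to Q$ and $y\colon P'\to Q'$ be smallest
diagrams, and let $M$ consist of the nonempty intersections of a brick of $Q$
with a brick of $P'$. Then $M$ is obtained from $Q$ by halvings. To see this,
build $P'$ one halving at a time: when a brick $B$ is halved in direction $i$,
each nonempty $A\cap B$ with $A\in Q$ is either halved in direction $i$ or lies
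in one half of $B$. By symmetry, $M$ is also obtained from $P'$ by halvings.
Canonical maps respect halvings, so $x^{-1}(M)$ and $y(M)$ are patterns, and
$yx\colon x^{-1}(M)\to y(M)$. Counting the bricks of $M$ gives
$$
N(yx)+1\le\bigl(N(y)+1\bigr)\bigl(N(x)+1\bigr).
$$
Each generator has at most three carets, so $N(x)+1\le4^{|x|}$.

Optimality is Theorems \ref{lower} and \ref{generic} below.
\end{proof}

The proof of the upper bound is also valid for $n=1$, where it gives Birget's
bound for $V$.

\section{Optimality of bounds}

Let $n\ge2$. One family of elements shows that both bounds are optimal.

\begin{lem}\label{minimal}
Let $x\colon P\to Q$, where $P$ is made by $k$ halvings in direction $1$ and
$Q$ by $k$ halvings in direction $2$. Then $N(x)=k$, and $x$ has no other
diagram with $k$ carets.
\end{lem}

\begin{proof}
Let $B$ be a brick that $x$ sends canonically onto a brick, and let $[u]\in P$
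meet $B$. Let $v$ and $v'$ be the first-coordinate prefixes of $B$ and $x(B)$.
On the brick $B\cap[u]$, the map $x$ deletes the prefix $u$ from the first
coordinate, and it also replaces the prefix $v$ by $v'$. Comparing the
first-coordinate prefixes of $B\cap[u]$ and its image, we get
$$
\operatorname{length}(u)=\operatorname{length}(v)-\operatorname{length}(v').
$$
So $v$ is at least as long as $u$, and since $B$ meets $[u]$, it lies in $[u]$.
Hence the domain pattern of every diagram for $x$ refines $P$, which proves
both claims.
\end{proof}

\begin{thm}\label{lower}
The element $c=c_2^{-1}$ satisfies $N(c^m)=2^m-1$ and $|c^m|\le m$ for all
$m\ge1$. Thus the lower bound is attained, up to a constant factor, by elements
with arbitrarily many carets.
\end{thm}

\begin{proof}
The map $c\in S$ moves the leading digit of the first coordinate to the front
of the second. So $c^m$ sends the $2^m$ strips $[w]$, with $w$ of length $m$,
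canonically onto the $2^m$ corresponding strips in direction $2$. Now apply
Lemma \ref{minimal}.
\end{proof}

The upper bound is attained by almost all elements. As in \cite{bc}, the base
of the logarithm is twice the number of generators.

\begin{thm}\label{generic}
Fix any generating set of $nV$ with $d$ elements, and let $H_k$ be the set of
elements with $N(x)=k$, where $k\ge1$. The fraction of elements of $H_k$ with
word length greater than $k\log_{2d}k$ is at least $1-8(e/4)^k$, and so tends
to $1$ exponentially fast.
\end{thm}

\begin{proof}
For a word $w$ of length $k-1$, halve in direction $1$ the strips $[p]$ for all
$k$ prefixes $p$ of $w$, from the empty word to $w$ itself. The resulting
pattern determines $w$, since its thinnest strips are $[w0]$ and $[w1]$. So
there are at least $2^{k-1}$ choices for $P$ in Lemma \ref{minimal}, and
likewise for $Q$. There are $(k+1)!$ bijections between their bricks. By the
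lemma, these choices give distinct elements of $H_k$, so
$$
\#H_k\ge4^{k-1}(k+1)!\ge4^{k-1}(k/e)^k.
$$
On the other hand, the number of words of length at most $r=k\log_{2d}k$ in the
generators and their inverses is at most $2(2d)^r=2k^k$. The ratio of these two
bounds is $8(e/4)^k$.
\end{proof}

\end{document}
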